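\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ccs}{\mathbb{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\ho}{\mathrm{h}}
\newcommand{\sd}{\mathrm{sd}\,}

\title{On the homotopy types of permutation complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation complex is the complex formed by all subwords of a given set of permutations. Chach\'olski, Levi and Meshulam proved that some iterated suspension of any finite complex is homotopy equivalent to a permutation complex, and asked whether the suspensions are needed. Govc recently showed that permutation complexes have free fundamental groups. We determine their homotopy types completely: a space is homotopy equivalent to a permutation complex if and only if it is homotopy equivalent to the suspension of a nonempty finite complex. We also show that no fixed number of permutations is enough, even stably. The number needed to realize the stable homotopy types of all $k$-dimensional complexes lies between $(1-o(1))k$ and $2k+2$.
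\end{abstract}

\section{Introduction}
Complexes of injective words appear in topological combinatorics, in proofs of homological stability, and in the analysis of directed networks. The basic example, made of all injective words on $n$ letters, is a wedge of $(n-1)$-spheres by the work of Farmer \cite{Farmer} and of Bj\"orner and Wachs \cite{BW}. This paper is about its subcomplexes that are generated by words of full length. Their systematic study was begun by Chach\'olski, Levi and Meshulam \cite{CLM}, who raised the problem of which homotopy types occur.

We first fix the terminology. An \emph{injective word} on a finite set $V$ is a nonempty sequence of distinct elements of $V$. We write $u\le w$ if $u$ is a subword of $w$, i.e.\ is obtained from $w$ by deleting letters. A \emph{permutation} of $V$ is an injective word that uses every letter, and $\ccs_n$ is the set of permutations of $[n]=\{1,\ldots,n\}$. The order complex of a poset $P$ is denoted by $\Delta(P)$. The \emph{order dimension} $\dim(P)$ is the least $d$ such that $P$ is a subposet of a product of $d$ chains. For a simplicial complex $Y$, let $P(Y)$ be its poset of nonempty faces and let $\Sigma Y$ be its unreduced suspension. All complexes are finite and nonempty.

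\begin{definition}
For a nonempty set $S$ of permutations of $V$, let $W(S)$ be the poset of all subwords of members of $S$. The \emph{permutation complex} generated by $S$ is $X(S)=\Delta(W(S))$.
\end{definition}

\noindent
The main realization result of \cite{CLM} (Theorems 1.5 and 2.5 there) is the following.

\begin{theorem}[\cite{CLM}]\label{t:clm}
Let $Y$ be a simplicial complex and let $d=\dim(P(Y))$. Then $\Sigma^{2d-1}Y\simeq X(S)$ for a set $S$ of $d$ permutations.
\end{theorem}

\noindent
An example of Govc, reported in \cite{CLM}, realizes $\Sigma\RP^2$, so the exponent $2d-1$ is not always needed. It was asked in \cite{CLM} whether suspensions are essential at all, and in particular whether $\RP^2$ can be realized. Govc has recently shown that it cannot.

\begin{theorem}[\cite{Govc}]\label{t:govc}
The fundamental group of a permutation complex is free.
\end{theorem}

\noindent
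These theorems do not say how many suspensions are required, and they give no obstruction for simply connected spaces. Our main result settles both points.

\begin{theorem}\label{t:main}
$~$
\begin{itemize}
\item[(a)] Let $Y$ be a simplicial complex with $c$ connected components, and let $n=|P(Y)|+c+1$. Then $\Sigma Y\simeq X(S)$ for some $S\subset\ccs_n$.
\item[(b)] For any $n\ge2$ and any nonempty $S\subset\ccs_n$ there is a complex $Y$ of dimension at most $n-2$ such that $X(S)\simeq\Sigma Y$.
\end{itemize}
Thus the homotopy types of permutation complexes are exactly those of suspensions of nonempty finite complexes.
\end{theorem}

\noindent
So one suspension always suffices, and it can be omitted only when the given space is already a suspension up to homotopy. A characterization of the same form is known for independence complexes of bipartite graphs, see \cite{NR,Barmak}. Part (b) contains Theorem \ref{t:govc}, and it also excludes spaces such as $\mathbb{CP}^2$ and $S^2\times S^2$.

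\begin{corollary}\label{c:cup}
$~$
\begin{itemize}
\item[(a)] A permutation complex has a free fundamental group, and all cup products of its positive degree cohomology classes vanish.
\item[(b)] A closed manifold of positive dimension is homotopy equivalent to a permutation complex if and only if it is a homotopy sphere.
\end{itemize}
\end{corollary}

Our second result concerns the other parameter in Theorem \ref{t:clm}, namely the number of permutations. Two permutations generate only contractible spaces and wedges of spheres \cite[Theorem 1.6]{CLM}. One might hope that three permutations, or some other fixed number, realize every stable homotopy type. This is false.

\begin{definition}
Let $\mu(Y)$ be the least size of a set $S$ of permutations such that $X(S)\simeq\Sigma^rY$ for some $r\ge0$. Let $\mu(k)$ be the supremum of $\mu(Y)$ over all complexes $Y$ of dimension at most $k$.
\end{definition}

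\begin{theorem}\label{t:number}
$~$
\begin{itemize}
\item[(a)] $\mu(k)\le 2k+2$ for all $k$.
\item[(b)] Let $k=2p^{\ell}$, where $p$ is a prime and $\ell\ge1$, and let $L$ be the $k$-skeleton of the infinite lens space $B\mathbb{Z}/p$ in its standard cell structure. Then $\mu(L)\ge k-2$.
\end{itemize}
Consequently $(1-o(1))k\le\mu(k)\le 2k+2$.
\end{theorem}

\noindent
For instance, if $k\geq 4$ is a power of $2$, then no iterated suspension of $\RP^k$ is generated by fewer than $k-2$ permutations. Part (a) follows quickly from Theorem \ref{t:clm}. The substance is in part (b), whose proof uses Morava $K$-theory and a theorem of Patchkoria and Pstr\k{a}gowski \cite{PP}.

Sections \ref{s:real} and \ref{s:desusp} contain the proofs of parts (a) and (b) of Theorem \ref{t:main}. Both are elementary. Theorem \ref{t:number} is proved in Section \ref{s:number}, and some remaining questions are listed in Section \ref{s:con}.

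\section{Realizability of Suspensions}\label{s:real}
In this section we prove Theorem \ref{t:main}(a). We start by describing the model of $X(S)$ that is used throughout the paper.

For each word $w\in W(S)$ take a simplex $\Delta_w$ whose vertices are the letters of $w$, and identify $\Delta_u$ with a face of $\Delta_w$ whenever $u\le w$. The result is a regular cell complex with face poset $W(S)$. Its barycentric subdivision is $X(S)$, and we do not distinguish between the two. A point of $X(S)$ is thus a word $w_1\cdots w_k\in W(S)$ together with positive \emph{weights} $t_1,\ldots,t_k$ of sum $1$. If all members of $S$ begin with the same letter, or all end with the same letter, then $X(S)$ is a cone.

We need two standard facts. The first is the case $d=2$ of \cite[Lemma 2.3]{CLM}. The second follows from the gluing theorem \cite[7.5.7]{Brown} by induction on $m$.

\begin{lemma}\label{l:two}
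If a complex is the union of two contractible subcomplexes $X_+$ and $X_-$, then it is homotopy equivalent to $\Sigma(X_+\cap X_-)$.
\end{lemma}

\begin{lemma}\label{l:glue}
Let $K=\bigcup_{i=1}^mK_i$ and $L=\bigcup_{i=1}^mL_i$ be unions of subcomplexes. Suppose that a map $f:K\to L$ restricts to a homotopy equivalence $\bigcap_{i\in I}K_i\to\bigcap_{i\in I}L_i$ for every nonempty $I\subset[m]$. Then $f$ is a homotopy equivalence.
\end{lemma}

\noindent
The next lemma combines three permutation complexes into one.

\begin{lemma}\label{l:three}
Let $S_1,S_2,S_3$ be nonempty sets of permutations of $V$, and let $X_i=X(S_i)$. For any $r\ge0$ there is a set $S$ of permutations of $|V|+r+2$ letters such that
\[
X(S)\simeq\Sigma\Big(\big((X_1\cap X_2)/(X_1\cap X_2\cap X_3)\big)\sqcup\{r\text{ points}\}\Big).
\]
\end{lemma}

\begin{proof}
Take new letters $a,b,z_1,\ldots,z_r$, and write $z=z_1\cdots z_r$ and $\bar z=z_r\cdots z_1$. Let $S=S_+\cup S_-$, where
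\[
S_+=\{z\,\sigma\,a\,b:\sigma\in S_1\}\cup\{z\,a\,\theta\,b:\theta\in S_3\},\qquad
S_-=\{a\,b\,\tau\,\bar z:\tau\in S_2\}.
\]
The members of $S_+$ end with $b$ and those of $S_-$ begin with $a$. So $X(S_+)$ and $X(S_-)$ are cones, and Lemma \ref{l:two} gives $X(S)\simeq\Sigma\big(X(S_+)\cap X(S_-)\big)$. We list the words $w$ in this intersection.
\begin{itemize}
\item Suppose $w$ contains some $z_i$. The order of $z_i$ relative to any other letter is opposite in $S_+$ and in $S_-$. Hence $w=z_i$.
\item Suppose $w$ contains $b$. Then $b$ is last in $w$ because of $S_+$, and only $a$ can precede it because of $S_-$. Hence $w$ is $b$ or $ab$.
\item Suppose $w$ contains $a$ but not $b$. Then $a$ is first in $w$ because of $S_-$. Hence $w=a$, or $w=au$ with $u\in W(S_2)\cap W(S_3)$.
\item Otherwise $w$ is a word on $V$, and $w\in\big(W(S_1)\cup W(S_3)\big)\cap W(S_2)$.
\end{itemize}
All the listed words do occur. Therefore
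\[
X(S_+)\cap X(S_-)=\big((X_1\cap X_2)\cup C\big)\sqcup\{z_1,\ldots,z_r\},
\]
where $C$ is the cone with apex $a$ over $(X_2\cap X_3)\sqcup\{b\}$. This cone meets $X_1\cap X_2$ in $X_1\cap X_2\cap X_3$. Collapsing $C$ to a point proves the lemma.
\end{proof}

Let $(P,\prec)$ be a finite poset. Call a word $w_1\cdots w_k$ on $P$ \emph{ascending} if $w_1\prec\cdots\prec w_k$. We identify $\Delta(P)$ with the complex of ascending words. Let $\Phi\subset\Delta(P)$ be the union of one spanning tree from each component of the Hasse diagram of $P$.

\begin{proposition}\label{p:poset}
There are nonempty sets $S_1,S_2,S_3$ of permutations of $P$ such that the complexes $X_i=X(S_i)$ satisfy
\begin{equation}\label{e:sandwich}
\Delta(P)\subset X_1\cap X_2\subset\Delta(P)\cup X_3\qquad\text{and}\qquad\Delta(P)\cap X_3=\Phi.
\end{equation}
\end{proposition}

\begin{proof}
Fix a linear extension $\lambda$ of $P$, viewed as a permutation. Call a word \emph{descending} if it is a subword of the reverse of $\lambda$. For a maximal chain $F$ of $P$, let $u_F$ be the ascending word on $F$ and let $d_F$ be the (possibly empty) descending word on $P\setminus F$. With $F$ ranging over all maximal chains, put
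\[
S_1=\{d_F\,u_F\},\qquad S_2=\{u_F\,d_F\}.
\]
Let $S_3$ consist of all permutations of $P$ in which every ascending subword of length $2$ is an edge of $\Phi$. Note that $S_3$ contains the reverse of every linear extension of $P$. The inclusion $\Delta(P)\subset X_1\cap X_2$ is clear.

We claim that a word $w=w_1\cdots w_k\in W(S_1)\cap W(S_2)$ with $k\ge3$ is ascending or descending. For $1\le i\le k-1$, say that step $i$ is \emph{up} if $w_iw_{i+1}$ is ascending, and \emph{down} if it is descending. No step is both. Since $w\in W(S_1)$, there is an integer $\alpha$ such that the steps $i<\alpha$ are down and the steps $i>\alpha$ are up. Since $w\in W(S_2)$, there is an integer $\beta$ such that the steps $i<\beta$ are up and the steps $i>\beta$ are down. Looking at step $1$ and at step $k-1$ we get
\[
\min(\alpha,\beta)\le1<k-1\le\max(\alpha,\beta).
\]
If $\alpha\le1$ and $\beta\ge k-1$, then all steps $i\ge2$ and all steps $i\le k-2$ are up. As $k\ge3$, these are all the steps, and $w$ is ascending. If $\beta\le1$ and $\alpha\ge k-1$, then in the same way all steps are down, and $w$ is descending. This proves the claim.

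Descending words belong to $W(S_3)$. So does any non-ascending word $xy$ of length $2$, because some linear extension places $y$ before $x$. Together with the claim, this gives $X_1\cap X_2\subset\Delta(P)\cup X_3$.

It remains to compute $\Delta(P)\cap X_3$. Any two letters of an ascending word in $W(S_3)$ span an edge of $\Phi$, and $\Phi$ has no triangles. Hence $\Delta(P)\cap X_3\subset\Phi$. Conversely, $X_3$ contains all the vertices. Let $xy$ be an edge of $\Phi$, so that $y$ covers $x$. There is a linear extension in which $y$ comes immediately after $x$: list the elements below $y$ other than $x$, then $x$, then $y$, then the rest. Reverse this extension and exchange $x$ and $y$. The only ascending subword of length $2$ in the resulting permutation is $xy$. Hence $xy\in W(S_3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(a)]
Let $Y_1,\ldots,Y_c$ be the components of $Y$. Apply Proposition \ref{p:poset} to $P=P(Y)$, so that $\Delta(P)=\sd Y$. By (\ref{e:sandwich}),
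\[
(X_1\cap X_2)/(X_1\cap X_2\cap X_3)\cong\Delta(P)/\Phi\simeq Y_1\vee\cdots\vee Y_c.
\]
Lemma \ref{l:three} with $r=c-1$ gives a set $S$ of permutations of $|P(Y)|+c+1$ letters with
\[
X(S)\simeq\Sigma\Big(\big(\textstyle\bigvee_{i}Y_i\big)\sqcup\{c-1\text{ points}\}\Big)
\simeq\bigvee_{i=1}^c\Sigma Y_i\vee\bigvee_{c-1}S^1\simeq\Sigma Y.
\]
In the last two steps we used $\Sigma(K\sqcup L)\simeq\Sigma K\vee\Sigma L\vee S^1$.
\end{proof}

\section{Desuspending a Permutation Complex}\label{s:desusp}
In this section we prove Theorem \ref{t:main}(b). As in Govc's proof of Theorem \ref{t:govc}, we single out one letter and use the fact that it can be inserted into every word that misses it. Here the position of the insertion is recorded by a real number, which becomes the suspension coordinate.

Let $X=X(S)$ with $S\subset\ccs_n$ and $n\ge2$, and fix a letter $v$. For $\sigma\in S$ let $\sigma'$ be the word obtained by deleting $v$. The words that do not contain $v$ form the subcomplex $X'=\bigcup_{\sigma\in S}\Delta_{\sigma'}$. Define an affine function $p_\sigma:\Delta_{\sigma'}\to[0,1]$ by
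\[
p_\sigma(x)=\text{the total weight in $x$ of the letters that precede $v$ in $\sigma$}.
\]

\begin{definition}
Let $A\subset B\subset X'\times[0,1]$ be the sets
\begin{align*}
A&=\{(x,s): x\in\Delta_{\sigma'}\text{ and }p_\sigma(x)=s\text{ for some }\sigma\in S\},\\
B&=\{(x,s): x\in\Delta_{\sigma'}\cap\Delta_{\tau'}\text{ and }p_\sigma(x)\le s\le p_\tau(x)\text{ for some }\sigma,\tau\in S\}.
\end{align*}
Let $A_0=\{x:(x,\frac12)\in A\}$ and $B_0=\{x:(x,\frac12)\in B\}$.
\end{definition}

\noindent
Let $\pi:X'\times[0,1]\to X'$ be the projection. The fiber of $A$ over a point $x$ is a nonempty finite set, and the fiber of $B$ is the closed interval that it spans. Both $A$ and $B$ meet each prism $\Delta_w\times[0,1]$ in a finite union of convex polytopes. So we may triangulate $X'\times[0,1]$ in such a way that $A$, $B$, the prisms and $X'\times\{\frac12\}$ are subcomplexes.

\begin{lemma}\label{l:cofiber}
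$X\simeq B/A$.
\end{lemma}

\begin{proof}
Let $(x,s)\in A$, where $x$ has word $w_1\cdots w_k$ and positive weights $t_1,\ldots,t_k$. There is a unique $0\le i\le k$ with $s=t_1+\cdots+t_i$. The word $w_1\cdots w_i\,v\,w_{i+1}\cdots w_k$ is a subword of every $\sigma\in S$ with $x\in\Delta_{\sigma'}$ and $p_\sigma(x)=s$. For $r\in[0,1]$ let $\gamma(x,s,r)\in X$ be the point in the simplex of this word that has weight $r$ on $v$ and weight $(1-r)t_j$ on $w_j$.

Over the graph of $p_\sigma$, the map $\gamma$ is given by $(1-r)x+rv\in\Delta_\sigma$. These graphs form a finite closed cover of $A$, so $\gamma:A\times[0,1]\to X$ is continuous. We have $\gamma(x,s,0)=x$ and $\gamma(x,s,1)=v$. Moreover $\gamma$ maps $A\times(0,1)$ bijectively onto $X\setminus(X'\cup\{v\})$. Indeed, $r$ is the weight of $v$, while $x$ and $s$ are recovered by deleting $v$ and rescaling the other weights. By compactness, $X$ is homeomorphic to the mapping cone of $\pi:A\to X'$.

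Next, $\pi:B\to X'$ is a homotopy equivalence. To see this, apply Lemma \ref{l:glue} to the cover of $X'$ by the simplices $\Delta_{\sigma'}$ and to the cover of $B$ by their preimages. Let $K$ be a subcomplex of $\Delta_{\sigma'}$. The fiber of $B$ over $x\in K$ is an interval containing $p_\sigma(x)$. So moving $s$ linearly to $p_\sigma(x)$ is a deformation retraction of $B\cap\pi^{-1}(K)$ onto the graph of $p_\sigma|_K$, and $\pi$ maps this graph homeomorphically onto $K$. The hypothesis of Lemma \ref{l:glue} therefore holds.

It follows that $X$ is homotopy equivalent to the mapping cone of the inclusion $A\subset B$, and hence to $B/A$.
\end{proof}

\begin{lemma}\label{l:product}
$B\setminus A$ is homeomorphic to $(B_0\setminus A_0)\times(0,1)$.
\end{lemma}

\begin{proof}
Describe a point of a closed simplex $\Delta_w$, with weights $t_1,\ldots,t_k\ge0$, by its partial sums
\[
0=y_0\le y_1\le\cdots\le y_k=1,\qquad y_i=t_1+\cdots+t_i.
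\]
An increasing homeomorphism $g$ of $[0,1]$ acts on $\Delta_w$ by replacing each $y_i$ with $g(y_i)$. The $i$-th facet of $\Delta_w$ is given by $y_{i-1}=y_i$, and its coordinates are obtained by dropping the repeated value. So these actions agree on common faces and define a homeomorphism $g_*$ of $X'$ that preserves every simplex. Its inverse is $(g^{-1})_*$. Since $p_\sigma$ is one of the partial sums on $\Delta_{\sigma'}$, we have
\begin{equation}\label{e:equiv}
p_\sigma(g_*x)=g(p_\sigma(x))\qquad\text{for }x\in\Delta_{\sigma'}.
\end{equation}

For $0<s<1$ let $g_s$ be the increasing homeomorphism that is affine on $[0,\frac12]$ and on $[\frac12,1]$ and satisfies $g_s(\frac12)=s$. Both $g_s$ and its inverse depend continuously on $s$. Hence
\[
\Psi(x,s)=\big((g_s)_*x,\,s\big)
\]
is a homeomorphism of $X'\times(0,1)$. By (\ref{e:equiv}), the numbers $p_\sigma((g_s)_*x)-s$ and $p_\sigma(x)-\frac12$ have the same sign (positive, negative or zero). Thus $\Psi(x,s)\in A$ if and only if $x\in A_0$, and $\Psi(x,s)\in B$ if and only if $x\in B_0$.

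Finally, $B\setminus A$ is contained in $X'\times(0,1)$. Indeed, $p_\sigma(x)\le0$ forces $p_\sigma(x)=0$, and $p_\tau(x)\ge1$ forces $p_\tau(x)=1$. So $\Psi$ maps $(B_0\setminus A_0)\times(0,1)$ onto $B\setminus A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(b)]
Let $Y=B_0/A_0$, where as usual $B_0/\emptyset$ means $B_0$ with a disjoint base point. This is a finite pointed CW complex of dimension at most $\dim X'=n-2$. It is homotopy equivalent to a simplicial complex of the same dimension. The spaces $Y$ and $B/A$ are the one-point compactifications of $B_0\setminus A_0$ and $B\setminus A$ respectively. Lemmas \ref{l:cofiber} and \ref{l:product} now give
\[
X\simeq B/A\cong Y\wedge S^1\simeq\Sigma Y.\qedhere
\]
\end{proof}

\noindent
For $n=1$ the complex $X(S)$ is a point, which is homotopy equivalent to its own suspension. This completes the proof of Theorem \ref{t:main}.

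\begin{example}
Let $S=\{123,321\}$ and $v=1$. Then $X'$ is the circle with edges $23$ and $32$, and $p_{123}=0$, $p_{321}=1$. So $B_0$ consists of the two vertices, $A_0$ is empty, and $Y$ has three points. We recover $X(S)\simeq S^1\vee S^1$.
\end{example}

\begin{proof}[Proof of Corollary \ref{c:cup}]
The properties in (a) hold for every suspension. For (b), spheres are realizable by Theorem \ref{t:main}(a). Conversely, let $M$ be a realizable closed manifold. It is connected, and we may assume $\dim M\ge2$. By (a) and Poincar\'e duality, $H^1(M;\FF_2)=0$. The free group $\pi_1(M)$ is therefore trivial, and $M$ is orientable. The same argument now gives $H^i(M;\FF_p)=0$ for all primes $p$ and all $0<i<\dim M$. Thus $M$ is a simply connected homology sphere.
\end{proof}

\section{The Number of Generating Permutations}\label{s:number}
In this section we prove Theorem \ref{t:number}. We first replace a complex generated by $m$ permutations with a poset of order dimension at most $m$. The poset is the Grothendieck construction \cite{Thomason} of the diagram of intersections described in \cite[Lemma 2.2]{CLM}.

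\begin{proposition}\label{p:dim}
If $S=\{\sigma_1,\ldots,\sigma_m\}\subset\ccs_n$, then $X(S)\simeq\Delta(P)$ for a poset $P$ with $\dim(P)\le m$.
\end{proposition}

\begin{proof}
Let $P$ be the set of pairs $(I,j)$ with $\emptyset\ne I\subset[m]$ and $j\in[n]$. Put $(I,j)\preceq(I',j')$ if $I\supset I'$ and $\sigma_k^{-1}(j)\le\sigma_k^{-1}(j')$ for all $k\in I'$. Send $(I,j)$ to the vector whose $k$-th coordinate is $\sigma_k^{-1}(j)$ for $k\in I$ and $n+1$ for $k\notin I$. This embeds $P$ as a subposet of $[n+1]^m$.

Let $(I_0,j_0)\prec\cdots\prec(I_r,j_r)$ be a chain. After equal consecutive letters are merged, $j_0\cdots j_r$ is a subword of $\sigma_k$ for every $k\in I_r$. Map the simplex of the chain affinely onto the simplex of this word. This defines a map $f:\Delta(P)\to X(S)$.

For nonempty $J\subset[m]$ let $P_J=\{(I,j):I\supset J\}$. The complexes $\Delta(P_{\{k\}})$ cover $\Delta(P)$, their intersections are the $\Delta(P_J)$, and $f(\Delta(P_{\{k\}}))\subset\Delta_{\sigma_k}$. The map $(I,j)\mapsto(J,j)$ is order preserving on $P_J$ and dominates the identity. Hence the inclusion of $\Delta(\{(J,j):j\in[n]\})$ in $\Delta(P_J)$ is a homotopy equivalence. This subcomplex is mapped by $f$ isomorphically onto $\bigcap_{k\in J}\Delta_{\sigma_k}$. By Lemma \ref{l:glue}, $f$ is a homotopy equivalence.
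\end{proof}

Fix a prime $p$ and an integer $\ell\ge1$, and let $q=2p^\ell-2$. The Morava $K$-theory spectrum $K=K(\ell)$ admits the structure of an $\mathbf{E}_1$-ring \cite{Angeltveit}. Its coefficient ring is the graded field $\Lambda=\FF_p[v_\ell^{\pm1}]$, with $v_\ell$ in degree $q$. The first possibly nonzero differential in its Atiyah--Hirzebruch spectral sequence is, up to a unit, the Milnor operation $Q_\ell$, see \cite{Wurgler}. The obstruction we use is the following.

\begin{theorem}\label{t:morava}
If $P$ is a finite poset with $\dim(P)<q$, then
\[
\dim_\Lambda K_*(\Delta(P))=\sum_i\dim_{\FF_p}H_i(\Delta(P);\FF_p).
\]
\end{theorem}

\noindent
For an $\infty$-category $\cC$, let $\ho_k\cC$ be its homotopy $k$-category, obtained by replacing each mapping space with its $(k-1)$-truncation. Thus $\ho\cC=\ho_1\cC$ is the usual homotopy category. We rely on the following case of Franke's algebraicity conjecture, proved by Patchkoria and Pstr\k{a}gowski \cite[Theorem 8.2]{PP}.

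\begin{theorem}[\cite{PP}]\label{t:pp}
Let $R$ be an $\mathbf{E}_1$-ring spectrum. Suppose that $\pi_*R$ is concentrated in degrees divisible by $q$ and has graded global dimension $d<q$. Then $\ho_{q-d}\Mod_R\simeq \ho_{q-d}\mathcal{D}(\pi_*R)$, where $\mathcal{D}(\pi_*R)$ is the derived $\infty$-category of $\pi_*R$, viewed as a dg-algebra with zero differential.
\end{theorem}

\noindent
We pass to diagrams as in \cite[Remark 7.61]{PP}. The additional observation is that a product of $m$ chains behaves as an $m$-dimensional shape, however long the chains are.

\begin{lemma}\label{l:grid}
Let $G=[N]^m$ with $m<q$. For any $\infty$-category $\cC$, the functor $\ho\Fun(G,\cC)\to\ho\Fun(G,\ho_q\cC)$ is an equivalence.
\end{lemma}

\begin{proof}
Let $T$ be the path $1\to2\to\cdots\to N$, viewed as a simplicial set of dimension at most $1$. Its inclusion in the nerve of $[N]$ is inner anodyne, and hence so is the inclusion of $T^m$ in the nerve of $G$ \cite[Corollary 2.3.2.4]{Lurie}. We may therefore replace $G$ with $T^m$, which has dimension at most $m$.

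The functor $\cC\to\ho_q\cC$ is essentially surjective, and the induced maps of mapping spaces have $(q-1)$-connected homotopy fibers. Replace it with an equivalent categorical fibration. It then has the right lifting property with respect to $\partial\Delta^j\subset\Delta^j$ for all $j\le q+1$. The simplicial sets $T^m$, $T^m\times\Delta^1$ and $T^m\times\Delta^2$ have dimension at most $m+2\le q+1$. So we can lift diagrams, morphisms between given diagrams, and homotopies between given morphisms. This shows that the functor in the statement is essentially surjective, full and faithful.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:morava}]
Choose an embedding $i:P\hookrightarrow G=[N]^m$ with $m<q$. Let $\cC=\Mod_K$ and $\cC'=\mathcal{D}(\Lambda)$. Theorem \ref{t:pp} with $d=0$ gives an equivalence $\varphi:\ho_q\cC\to\ho_q\cC'$.

As $\Lambda$ is a graded field, every object of $\cC$ is a direct sum of shifts of $K$, and every object of $\cC'$ is a direct sum of shifts of $\Lambda$. The $\Lambda$-dimension of the homotopy of an object is thus its number of indecomposable summands. So $\varphi$ preserves this dimension, and $\varphi(K)$ is a shift of $\Lambda$. By Lemma \ref{l:grid}, composition with $\varphi$ induces an equivalence
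\[
\Theta:\ho\Fun(G,\cC)\longrightarrow\ho\Fun(G,\cC').
\]
By construction $\Theta(M)(g)\cong\varphi(M(g))$ naturally in $M$, and $\Theta$ takes the constant diagram $\underline{K}$ to the constant diagram $\underline{\varphi(K)}$.

The following notions make sense in both diagram categories. Call a diagram $Z$ \emph{null} if $Z(g)\simeq0$ for all $g\in P$. Call $E$ \emph{cellular} if $[E,Z]=0$ for all null $Z$. An \emph{approximation} of $M$ is a morphism $E\to M$ from a cellular diagram that is an equivalence at every $g\in P$. These definitions involve only the homotopy category and the evaluation functors. Hence $\Theta$ preserves approximations.

Approximations are unique up to isomorphism. Indeed, the fiber and the cofiber of an approximation $E\to M$ are null, so $[E',E]\to[E',M]$ is bijective for every cellular $E'$. Furthermore, the counit $i_!i^*M\to M$ is an approximation, where $i^*$ is restriction to $P$ and $i_!$ is left Kan extension. Its source is cellular by adjunction, and it is an equivalence on $P$ because $i$ is fully faithful. It follows that
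\[
\Theta\big(i_!i^*\underline{K}\big)\cong i_!i^*\underline{\varphi(K)}.
\]
Now evaluate at the maximal element of $G$, where a left Kan extension is the homotopy colimit over all of $P$. We obtain
\[
\varphi\big(K\wedge\Delta(P)_+\big)\cong C_*(\Delta(P);\FF_p)\otimes_{\FF_p}\varphi(K).
\]
Comparing the $\Lambda$-dimensions of the two sides proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:number}]
(a) Let $\dim Y\le k$. A simplex of $\sd Y$ is a chain of faces of $Y$, with at most one face of each dimension $0,\ldots,k$. So $P(\sd Y)$ is a subposet of a product of $k+1$ posets, each of which is an antichain with a minimum adjoined. Each factor has order dimension at most $2$, and hence $\dim(P(\sd Y))\le2k+2$. Now apply Theorem \ref{t:clm} to $\sd Y$.

\medskip\noindent
(b) Let $x$ generate $H^1(L;\FF_p)$, and let $\beta$ be the Bockstein. Then $Q_\ell x=(\beta x)^{p^\ell}$, which is nonzero in $H^{k}(L;\FF_p)$. So the Atiyah--Hirzebruch spectral sequence for $K^*(L)$ has a nonzero differential, and
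\[
\dim_\Lambda K_*(L)=\dim_\Lambda K^*(L)<\sum_i\dim_{\FF_p}H_i(L;\FF_p).
\]
Both sides of this inequality are unchanged when $L$ is suspended. Suppose that $X(S)\simeq\Sigma^rL$. By Proposition \ref{p:dim}, $\Sigma^rL\simeq\Delta(P)$ for a poset $P$ with $\dim(P)\le|S|$. Theorem \ref{t:morava} then forces $|S|\ge q=k-2$.

Finally, for general $k$ take $\ell=1$ and the largest prime $p\le k/2$. By the prime number theorem, $\mu(k)\ge2p-2=(1-o(1))k$.
\end{proof}

\section{Concluding Remarks}\label{s:con}
Theorem \ref{t:main} completes the description of the homotopy types of permutation complexes. The quantitative side of the problem is only partly understood.
\begin{itemize}
\item
The bounds in Theorem \ref{t:number} differ asymptotically by a factor of $2$, and we have not been able to close this gap. Does $\mu(k)/k$ converge, and if so, to what limit?
\item
The number of permutations used in Section \ref{s:real} grows with the number of faces of $Y$. If only one suspension is allowed, can it be bounded in terms of $\dim Y$ alone? By Theorem \ref{t:number}, such a bound would have to be at least linear.
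\item
Can a complex generated by three permutations have torsion in its homology? By Proposition \ref{p:dim}, any example would give a poset of order dimension $3$ whose order complex has torsion.
\item
The argument of Section \ref{s:desusp} uses only that the letter $v$ occurs in every generating word. It therefore shows that any complex generated by injective words with a common letter is homotopy equivalent to a suspension.
\end{itemize}

\end{document}
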